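\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defi}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{com*}{Comments}

\newcommand{\Ainf}{\mathcal{A}_{\infty}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\RHom}{\mathbb{R}Hom}
\newcommand{\HoHom}{Hom_{Ho}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\setcounter{section}{-1}
\setcounter{tocdepth}{1}

\title[$\Ainf$-functors and derived enrichment]{A short proof that $\Ainf$-functors compute the derived enrichment of dg-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, over a field, the internal Hom of the homotopy category of dg-categories is the dg-category of strictly unital $\Ainf$-functors. After normalizing its morphisms, we take the left adjoint of $\Ainf(D,-)$ and show, by pairing off monomials, that it is quasi-equivalent to $-\otimes D$ on semi-free dg-categories. The only theorem on dg-categories that we assume is the existence of Tabuada's model structure, so To\"en's existence theorem for the internal Hom is a consequence of the argument. We also determine exactly when zero objects make the statement fail.
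\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\K$ be a field of any characteristic. The tensor product of small dg-categories over $\K$ is left adjoint to the formation of the dg-category of dg-functors:
\begin{equation}\label{strict}
Hom_{dgCat}(C\otimes D,E)\cong Hom_{dgCat}(C,dgFun^{\bullet}(D,E)).
\end{equation}
Let $Ho(dgCat)$ be the localization of $dgCat$ at the quasi-equivalences, and write $\HoHom$ for its sets of morphisms. By the K\"unneth formula the tensor product preserves quasi-equivalences, so it descends to $Ho(dgCat)$, where it agrees with $\otimes^{\mathbb L}$. The functor $dgFun^{\bullet}$ does not descend. To\"en constructed a substitute for it, the derived enrichment, out of bimodules.

\begin{thm}[\cite{To}]\label{toen}
For all dg-categories $D$ and $E$, the functor $\HoHom(-\otimes D,E)$ on $Ho(dgCat)$ is represented by a dg-category $\RHom(D,E)$.
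\end{thm}

Kontsevich proposed a more explicit model (see \cite{Dr}, \cite{Ke1}): the dg-category $\Ainf(D,E)$ of strictly unital $\Ainf$-functors. That the two agree is the main theorem of Faonte's paper \cite{Fa}, and our purpose is to give a simple proof of it.

The theorem is stated in \cite{Fa} for all $D$ and $E$, but one degenerate case has to be removed. Call an object $x$ \emph{null} if $1_x=0$, and \emph{contractible} if $1_x$ is a boundary. Call the pair $(D,E)$ \emph{exceptional} if $D$ has a null object, while $E$ has a contractible object but no null one.

\begin{thm}\label{main}
For all pairs of dg-categories $(D,E)$ that are not exceptional, in particular whenever the identities of $D$ are nonzero, there are isomorphisms in $Ho(dgCat)$
\[
\RHom(D,E)\cong\Ainf(D,E),
\]
natural with respect to dg-functors in both variables. For an exceptional pair, $\Ainf(D,E)$ is empty and $\RHom(D,E)$ is not.
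\end{thm}

Instead of studying $\Ainf(D,E)$, we study a left adjoint. Let $\Nor(D,E)\subset\Ainf(D,E)$ be the quasi-equivalent dg-subcategory of normalized morphisms. The functor $\Nor(D,-)$ has a left adjoint $-\boxtimes D$, which comes with a projection
\[
\pi:C\boxtimes D\to C\otimes D.
\]
If $C$ is semi-free and $D$ has no null objects, then $C\boxtimes D$ is semi-free on explicit generators. The leading part of its differential pairs off all the monomials except for a basis of $C\otimes D$, so $\pi$ is a quasi-equivalence (Proposition \ref{key}). This one computation shows both that $-\boxtimes D$ is a left Quillen functor and that its derived functor is $-\otimes D$. Theorems \ref{toen} and \ref{main} follow together.

\begin{com*}
The argument of \cite{Fa} starts from To\"en's model and compares dg-bimodules with $\Ainf$-bimodules by means of \cite{LH}. Canonaco, Ornaghi and Stellari \cite{COS1} observed that some of its steps are valid only for augmented categories. Their own proof compares the localizations of the categories of dg-categories and of $\Ainf$-categories and then uses $\Ainf$-multifunctors. They corrected it and extended it to commutative rings in \cite{COS2}, where the strictly unital statement carries a splitting hypothesis on the units. Holstein and Lazarev \cite{HL} deduce the theorem from a monoidal model structure on pointed curved coalgebras and a Quillen equivalence with dg-categories. The need for care with null objects is thus not new: they are set aside in \cite{HL} and excluded by the hypothesis of \cite{COS2}. The proof below needs no bimodules, no multifunctors, no path objects, and no homotopy theory of $\Ainf$-categories or of coalgebras.

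The closest method is Shoikhet's \cite{Sh1}, to whom the idea of a twisted tensor product as a left adjoint is due. He constructs the left adjoint of the full subcategory of $\Nor(D,-)$ on the dg-functors, and deduces its homotopy type, for cofibrant arguments, from the theorems of To\"en and Faonte. In \cite{Sh2} he treats by direct computation the cases needed for a certain $2$-operad. We admit all unital $\Ainf$-functors, which makes the left adjoint free, and reverse the implication of \cite{Sh1}. Proposition \ref{key} is also a close relative of the result of \cite{HL} that the cobar construction is monoidal up to quasi-equivalence. Its proof adapts Priddy's leading-term argument for PBW algebras \cite{Pr}. The description of $\Ainf(D,E)$ by convolution is standard (compare \cite{Ke2}, \cite{HL}), and the normalization in the appendix follows Eilenberg and Mac Lane \cite{EM}.
\end{com*}

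\section{Semi-free dg-categories and $\Ainf$-functors.}

In this section we state what we use about the model structure and fix notation for $\Ainf$-functors. Differentials have degree $+1$, the complex of morphisms from $x$ to $y$ in $D$ is $D(x,y)$, and $aa'$ means $a\circ a'$.

\subsection{The Tabuada model structure.}
Let $P(n)$ be the dg-category with objects $0,1$ which is free, as a graded category, on $u,v:0\to1$, with $|v|=n$ and $dv=u$. Let $S(n)\subset P(n)$ be generated by $u$. Let $\mathcal I$ be free in the same sense on closed arrows $\alpha:0\to1$ and $\beta:1\to0$ of degree $0$ and arrows $h_0,h_1,h_{01}$ with
\[
dh_0=\beta\alpha-1,\qquad dh_1=\alpha\beta-1,\qquad dh_{01}=\alpha h_0-h_1\alpha .
\]

\begin{thm}[\cite{Tab}]\label{tab}
The category $dgCat$ has a cofibrantly generated model structure whose weak equivalences are the quasi-equivalences and in which all objects are fibrant. The generating cofibrations are $\emptyset\subset\K$ and $S(n)\subset P(n)$, and the generating trivial cofibrations are $\K\sqcup\K\subset P(n)$ and $\K\subset\mathcal I$, for $n\in\mathbb Z$.
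\end{thm}

\begin{defi}
A dg-category $C$ is \emph{semi-free} if, as a graded category, it is free on a quiver of homogeneous generators $v$ that have positive integer weights $\wt(v)$, such that $dv$ involves only generators of smaller weight. The inclusion in $C$ of a dg-subcategory generated by a subquiver is called \emph{cellular}.
\end{defi}

\begin{remark}\label{cell}
All the inclusions in Theorem \ref{tab} are cellular. Every cellular inclusion is a cofibration, since one can attach the missing objects and then the missing generators in order of weight. The small object argument gives a functorial quasi-equivalence $QC\to C$ with $QC$ semi-free.

The weight of a monomial is the sum of the weights of its factors. Each $dv$ is a finite sum, so by raising the weights inductively we can arrange that all monomials in $dv$ have weight less than $\wt(v)$.
\end{remark}

\subsection{Reminder on $\Ainf$-functors.}
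The bar construction $BD=\bigoplus_{n\ge0}D[1]^{\otimes n}$ is the graded quiver spanned by the \emph{words} $w=[a_1|\cdots|a_n]$ of composable morphisms of $D$. A word is multilinear in its entries, has the source and target of $a_1\cdots a_n$, and has degree $|w|=\sum(|a_i|-1)$. There is an empty word $[\,]$ at each object. With $\epsilon_i=\sum_{j\le i}(|a_j|-1)$, the bar differential is
\[
bw=-\sum_{i=1}^{n}(-1)^{\epsilon_{i-1}}[\cdots|da_i|\cdots]-\sum_{i=1}^{n-1}(-1)^{\epsilon_i}[\cdots|a_ia_{i+1}|\cdots].
\]
It squares to zero and is a coderivation for deconcatenation.

For maps $f,g:Ob(D)\to Ob(E)$, a \emph{cochain} $r:f\to g$ of degree $k$ is a family of linear maps $BD(x,y)\to E(fx,gy)$ of degree $k$. Cochains form a graded category under convolution, with a derivation $\partial$:
\[
(r*r')(w)=\sum_{w=w'w''}(-1)^{|r'||w'|}\,r(w')\,r'(w''),\qquad
\partial r=d\circ r-(-1)^{|r|}\,r\circ b .
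\]
Here $w'$ and $w''$ may be empty. The identity cochain is $1$ on empty words and $0$ on the others. A cochain is \emph{normalized} if it vanishes on all words having an identity as an entry. The normalized cochains form a graded subcategory.

A \emph{unital cochain} is a map $f$ on objects together with a cochain $f\to f$ of degree $1$, also written $f$, such that $f[\,]=0$, $f[1_x]=1_{fx}$, and $f$ vanishes on all longer words having an identity as an entry. For unital cochains $f,g$ and a cochain $r:f\to g$, put
\[
\delta r=\partial r+g*r-(-1)^{|r|}\,r*f .
\]
All of this makes sense when $E$ is only a graded category with a derivation $d$ of degree $1$. In that generality $\delta$ is a derivation for convolution, and
\begin{equation}\label{square}
\partial^2r=d^2\circ r,\qquad
\delta^2r=d^2\circ r+(\partial g+g*g)*r-r*(\partial f+f*f).
\end{equation}

\begin{defi}
Let $D,E$ be dg-categories. A (strictly) \emph{unital $\Ainf$-functor} from $D$ to $E$ is a unital cochain $f$ with $\partial f+f*f=0$. The dg-category $\Ainf(D,E)$ has these as objects and all cochains as morphisms, with composition $*$ and differential $\delta$.
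\end{defi}

Up to the sign convention this is the dg-category of \cite{Fa}. The restrictions of $f$ and $r$ to words of length $n$ are the components $f_n$ and $r_n$, of degrees $1-n$ and $|r|-n$, and $\delta$ and $*$ are the operations $m_1$ and $m_2$. The following standard facts are proved in Appendix \ref{app}.

\begin{lemma}\label{units}
Let $f,g$ be unital cochains with values in a graded category with a derivation of degree $1$. Then $\partial f+f*f$ is normalized, and if $r:f\to g$ is normalized, so is $\delta r$.
\end{lemma}

\begin{lemma}\label{norm}
The inclusion of the dg-subcategory $\Nor(D,E)\subset\Ainf(D,E)$, formed by all objects and the normalized cochains, is a quasi-equivalence.
\end{lemma}

\section{Derived enrichment via the left adjoint.}

In this section we construct the left adjoint of $\Nor(D,-)$, compute it on semi-free dg-categories, and deduce Theorem \ref{main}.

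\subsection{The twisted tensor product.}
A dg-functor $C\to\Nor(D,E)$ assigns a unital cochain $f_c$ to each object $c$ and a normalized cochain $r_u$ to each morphism $u$, by a graded linear functor, so that
\begin{equation}\label{equations}
\partial f_c+f_c*f_c=0,\qquad \delta r_u=r_{du}.
\end{equation}
It is therefore a family of objects $f_c(x)$ and morphisms $f_c(w)$, $r_u(w)$ of $E$, subject to polynomial relations among these morphisms and their differentials. Let $C\boxtimes D$ be the dg-category with objects $Ob(C)\times Ob(D)$ presented by these generators and relations. Then, naturally in all three variables,
\begin{equation}\label{adj}
Hom_{dgCat}(C\boxtimes D,E)\cong Hom_{dgCat}(C,\Nor(D,E)).
\end{equation}

A dg-functor is a unital $\Ainf$-functor supported on words of length one, and a graded natural transformation is a cochain supported on empty words. This embeds $dgFun^{\bullet}(D,E)$ in $\Nor(D,E)$. By \eqref{strict} and \eqref{adj} we obtain a dg-functor
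\[
\pi:C\boxtimes D\to C\otimes D,
\]
natural in $C$ and $D$. It is the identity on objects, and it sends $f_c[a]$ to $1_c\otimes a$ and $r_u[\,]$ to $u\otimes1$.

\subsection{The twisted tensor product of a semi-free dg-category.}
In this subsection and the next, $D$ has no null objects and $C$ is semi-free, with weights chosen as in Remark \ref{cell}.

In each $D(x,y)$ choose a homogeneous basis of the cycles, containing $1_x$ if $x=y$, and extend it to a homogeneous basis of $D(x,y)$. Call the basis elements other than the identities \emph{letters}, and call a word \emph{reduced} if all its entries are letters. Give weight $1$ to the closed letters and weight $2$ to the others, and give a reduced word the sum of the weights of its entries. Boundaries and products of cycles are cycles. Hence:
\begin{equation}\label{lower}
\parbox{0.8\textwidth}{if $w$ is reduced, then $bw$ is a linear combination of reduced words of smaller weight and of words having an identity as an entry.}
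\end{equation}
A normalized cochain is freely determined by its values on reduced words, and a unital cochain by its map on objects and its values on nonempty reduced words.

\begin{proposition}\label{free}
The dg-category $C\boxtimes D$ is semi-free on the arrows
\[
f_c(w)\quad(w\text{ reduced and nonempty}),\qquad r_v(w)\quad(w\text{ reduced}),
\]
where $c$ runs over the objects and $v:c\to c'$ over the generators of $C$. With sums taken over $w=w'w''$, its differential is
\begin{align}
d f_c(w)&=-f_c(bw)-\sum(-1)^{|w'|}f_c(w')f_c(w''),\label{df}\\
d r_v(w)&=r_{dv}(w)+(-1)^{|v|}r_v(bw)-\sum(-1)^{|v||w'|}f_{c'}(w')r_v(w'')\label{dr}\\
&\qquad+\sum(-1)^{|v|+|w'|}r_v(w')f_c(w'').\notag
\end{align}
In particular, $-\boxtimes D$ takes cellular inclusions to cellular inclusions.
\end{proposition}

\begin{proof}
Let $L$ be the free graded category on these arrows. They determine unital cochains $f_c$ and normalized cochains $r_v$ with values in $L$. Define $r_u$ for all morphisms $u$ of $C$ by linearity and convolution, and let $d$ be the derivation of $L$ given by \eqref{df} and \eqref{dr}.

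These two formulas are the equations \eqref{equations}, for $u=v$, evaluated on reduced words. On words with an identity entry the equations hold by Lemma \ref{units}. They then hold for all $u$, because $\delta$ is a derivation. Now \eqref{square} gives
\[
d^2\circ f_c=-\partial(f_c*f_c)=f_c*f_c*f_c-f_c*f_c*f_c=0,\qquad
d^2\circ r_v=\delta^2r_v=r_{d^2v}=0,
\]
so $L$ is a dg-category. A dg-functor $L\to E$ is a choice of objects and arrows in $E$ satisfying \eqref{df} and \eqref{dr}. By the same reasoning, carried out in $E$, this is a dg-functor $C\to\Nor(D,E)$. Hence $L=C\boxtimes D$.

Give $f_c(w)$ the weight $\wt(w)$, and $r_v(w)$ the weight $\wt(v)+\wt(w)$. By \eqref{lower}, the choice of weights on $C$, and $f_c[\,]=0$, the differential of a generator involves only generators of smaller weight.
\end{proof}

\subsection{Comparison with the tensor product.}

\begin{proposition}\label{key}
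The dg-functor $\pi:C\boxtimes D\to C\otimes D$ is a quasi-equivalence.
\end{proposition}

\begin{proof}
Let $M$ be the complex of morphisms from $(c,x)$ to $(c',y)$ in $C\boxtimes D$. It has a basis of monomials in the generators of Proposition \ref{free}. The \emph{spelling} of a monomial is the string of symbols obtained by replacing its factors as follows:
\[
f[a_1|\cdots|a_n]\ \mapsto\ a_1\cdots a_n,\qquad r_v[a_1|\cdots|a_n]\ \mapsto\ v\,a_1\cdots a_n .
\]
Call a gap between two consecutive symbols \emph{optional} if the symbol on its right is a letter. The monomials with a given spelling correspond to the subsets of its optional gaps: one cuts the string into factors at the gaps in the subset and at all gaps that are not optional. For example, $a\,v\,a'$ has one optional gap, and it is the spelling of $f_{c'}[a]\,r_v[a']$ and of $f_{c'}[a]\,r_v[\,]\,f_c[a']$.

A spelling without optional gaps can have a letter only in first position. The corresponding monomials are
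\[
f_{c'}[a]\,r_{v_1}[\,]\cdots r_{v_k}[\,]\qquad(k\ge0),
\]
where $a$ is a basis element of $D(x,y)$, possibly an identity. They span a subcomplex $M_0$, since $df_{c'}[a]=f_{c'}[da]$ and $dr_v[\,]=r_{dv}[\,]$. Their images $\pm\,v_1\cdots v_k\otimes a$ under $\pi$ form a basis of $C(c,c')\otimes D(x,y)$. So it suffices to show that $M/M_0$ is acyclic.

An \emph{inversion} in a spelling is a pair consisting of a generator $v$ of $C$ and a letter somewhere to its right. The \emph{height} of a monomial is
\[
(\text{weight},\ \text{number of inversions})\in\mathbb N^2,
\]
ordered lexicographically. It depends only on the spelling. When a monomial is differentiated using \eqref{df} and \eqref{dr}, three kinds of terms occur.
\begin{enumerate}
\item The terms involving $bw$ or $dv$ have smaller weight, by \eqref{lower} and Remark \ref{cell}.
\item The terms $f(w')r_v(w'')$ have the same weight and fewer inversions, because $v$ has moved to the right of the nonempty word $w'$.
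\item The terms $f(w')f(w'')$ and $r_v(w')f(w'')$ have the same spelling and one more cut. There is exactly one for each uncut optional gap, and its coefficient is $\pm1$.
\end{enumerate}
Thus height filters $M/M_0$. The associated graded complex retains only the terms of the third kind, so it is a direct sum of complexes indexed by the spellings that have an optional gap.

Fix such a spelling and one of its optional gaps. The monomials cut at that gap span a subcomplex of the summand, and making that cut is a bijection from the remaining monomials onto them. The summand is therefore the cone of an isomorphism, hence acyclic.

It follows that a nonzero cycle of $M/M_0$ is homologous to zero or to a cycle of smaller maximal height. Since $\mathbb N^2$ is well ordered, every cycle is a boundary.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}.}
Suppose that $D$ has no null objects. By Proposition \ref{free} and Remark \ref{cell}, the functor $-\boxtimes D$ sends all the inclusions of Theorem \ref{tab} to cofibrations. By Proposition \ref{key} it preserves quasi-equivalences between semi-free dg-categories, because $-\otimes D$ does. So it sends the generating trivial cofibrations to trivial cofibrations, and \eqref{adj} is a Quillen adjunction \cite[Lemma 2.1.20]{Hov}. It therefore induces an adjunction of derived functors \cite[Lemma 1.3.10]{Hov}. As $E$ is fibrant, Proposition \ref{key}, this adjunction and Lemma \ref{norm} give, in turn,
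\begin{align*}
\HoHom(C\otimes D,E)&\cong\HoHom(QC\boxtimes D,E)\\
&\cong\HoHom(C,\Nor(D,E))\cong\HoHom(C,\Ainf(D,E)).
\end{align*}
These bijections are natural in $C$, $D$ and $E$, since $\pi$, \eqref{adj} and the inclusion $\Nor\subset\Ainf$ are. This proves Theorem \ref{main} when $D$ has no null objects. It also proves Theorem \ref{toen} for every $D$, because $QD$ has no null objects.

\subsection{Null objects.}
For arbitrary $D$, restriction along $QD\to D$ defines a natural morphism
\[
\theta:\Ainf(D,E)\to\Ainf(QD,E)\cong\RHom(D,E).
\]
By naturality, it is the isomorphism just obtained when $D$ has no null objects. Otherwise $D=D'\sqcup Z$, where $Z\ne\emptyset$ is the full subcategory of null objects. The dg-functor $D'\sqcup QZ\to D$ is a quasi-equivalence whose source has no null objects, and $\Ainf(-,E)$ turns disjoint unions into products. So $\theta$ is invertible as soon as the restriction
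\[
\rho:\Ainf(Z,E)\to\Ainf(QZ,E)
\]
is a quasi-equivalence.

Let $f$ be an object on either side. For each object $x$ of $Z$, respectively $QZ$, we have $1_x=dh_x$ for some $h_x$. Then $1_{fx}=df[h_x]$, so $fx$ is contractible. Moreover $f$ itself is contractible. Indeed, let $h:f\to f$ be the cochain supported on empty words with values $f[h_x]$. The closed cochain $\nu=1-\delta h$ vanishes on empty words, so $\sum_{j\ge0}\nu^{*j}$ is finite on each word, and $1=\delta(h*\sum_j\nu^{*j})$.

If $E$ has no contractible object, both sides of $\rho$ are therefore empty. If $E$ has a null object, both sides are nonempty and consist of contractible objects. In either case $\rho$ is a quasi-equivalence.

The remaining case is the exceptional one. Here $\Ainf(D,E)$ is empty, since $1_x=0$ forces $1_{fx}=f[1_x]=0$. On the other hand, the full subcategory on a contractible object of $E$ is quasi-equivalent to the terminal dg-category. Hence $\HoHom(\K,\RHom(D,E))=\HoHom(D,E)$ is nonempty, and so is $\RHom(D,E)$. \qed

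\subsection*{Final remarks}
Taking $C=\K$ in Propositions \ref{free} and \ref{key} gives a semi-free resolution $\K\boxtimes D\to D$ such that dg-functors out of $\K\boxtimes D$ are unital $\Ainf$-functors out of $D$. These are the properties asked of the enveloping dg-category in \cite{Fa}, and they require no augmentation of $D$.

In the case without null objects, we used that $\K$ is a field only to find a weighted basis satisfying \eqref{lower} and to know that $-\otimes D$ preserves quasi-equivalences. Both hold over any nonzero commutative ring if $D$ is semi-free. For the first, take as letters the nonempty monomials of $D$, and add $1$ to the weight that each has by Remark \ref{cell}. For the second, weight filters each $D(x,y)$ with free subquotients having zero differential. So the same proof gives $\RHom(D,E)\cong\Ainf(QD,E)$ over such a ring, where $\RHom(D,-)$ is now right adjoint to $-\otimes^{\mathbb L}D$; compare \cite[Theorem C]{COS2}.

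\appendix

\section{Identities and normalization.}\label{app}

\subsection{Proof of Lemma \ref{units}.}
For a word $p$, put $e_p=1$ if $p$ is empty and $e_p=0$ otherwise. The two products involving the displayed identity in $b[p|1|q]$ have opposite signs, so
\begin{equation}\label{bunit}
b[p|1|q]=[bp|1|q]-(-1)^{|p|}[p|1|bq]+(-1)^{|p|}(e_p-e_q)[p|q].
\end{equation}
For a unital cochain $f$ we get
\[
(\partial f)[p|1|q]=(-1)^{|p|}(e_p-e_q)f[p|q]=-(f*f)[p|1|q],
\]
which is the first assertion. Now let $r:f\to g$ be any cochain of degree $k$. In $(\delta r)[p|1|q]$, the contribution of the last term of \eqref{bunit} cancels the terms in which $g$ or $f$ is applied to the displayed identity. What remains is
\begin{equation}\label{dunit}
\begin{aligned}
(\delta r)[p|1|q]={}&d\,r[p|1|q]-(-1)^kr[bp|1|q]+\sum_{p=p'p''}(-1)^{k|p'|}g(p')\,r[p''|1|q]\\
&+(-1)^{k+|p|}\Big(r[p|1|bq]+\sum_{q=q'q''}(-1)^{|q'|}r[p|1|q']\,f(q'')\Big).
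\end{aligned}
\end{equation}
This vanishes if $r$ is normalized. \qed

\subsection{Proof of Lemma \ref{norm}.}
Fix objects $f,g$. We must show that the quotient by the normalized cochains is acyclic: if $\delta r$ is normalized, then $r+\delta t$ is normalized for some $t$.

Let $F^i$ consist of the cochains $f\to g$ that vanish on words with an identity among their first $i$ entries. By \eqref{dunit} it is a subcomplex. If $r\in F^i$ and $p$ has length $i$, then in \eqref{dunit} the sum involving $g$ vanishes, and $bp$ may be replaced by its length-preserving part $b_0p$.

Suppose that $r\in F^i$ has degree $k$ and that $\delta r$ is normalized. Define $t\in F^i$, of degree $k-1$, to be zero on words of length less than $i$ and by
\[
t[p|q]=(-1)^{k+|p|}r[p|1|q]\qquad(p\text{ of length }i).
\]
Put $\sigma=(-1)^{k+|p|}$. Apply \eqref{dunit} to $t$ at $[p|1|q]$ and to $r$ at $[p|1|1|q]$, using $b[1|q]=(1-e_q)q-[1|bq]$ and $f[1|q]=e_q\cdot1$. We find
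\[
(\delta t)[p|1|q]=\sigma X,\qquad 0=(\delta r)[p|1|1|q]=X+\sigma\,r[p|1|q],
\]
where
\begin{align*}
X={}&d\,r[p|1|1|q]-(-1)^kr[b_0p|1|1|q]\\
&-\sigma\Big(r[p|1|1|bq]+\sum_{q=q'q''}(-1)^{|q'|}r[p|1|1|q']\,f(q'')\Big).
\end{align*}
Hence $r+\delta t\in F^{i+1}$, and this cochain has the same differential as $r$.

Starting at $i=0$ and iterating, we obtain cochains $t_0,t_1,\dots$, where $t_i$ and $\delta t_i$ vanish on words of length less than $i$. The sum $\sum t_i$ is thus finite on each word, and $r+\delta\sum t_i$ is normalized. \qed

\end{document}
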